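\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{Unbounded vertical branches of periodic solutions in the restricted $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A satellite moves under the attraction $r^{-\alpha}$, $\alpha\geq2$, of $n\geq2$ primaries in relative equilibrium. We prove that a branch of vertical periodic solutions born at its equilibria continues to infinite period and size. No nondegeneracy or non-resonance condition is needed. The spatial solutions on the branch are free of collisions. The branch may also run along planar orbits with a negative vertical multiplier, which for $\alpha=2$ may have one regularized collision per period. If $n\geq3$ or $\alpha>2$, the branch contains spatial solutions of arbitrarily large period. In the restricted three-body problem with small mass ratio, the planar parts cannot be avoided.
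\end{abstract}

\section{Introduction}

In the restricted $n$-body problem, a massless satellite is attracted by $n$ primaries which turn rigidly in a plane. At each equilibrium, the linearized motion has an oscillation perpendicular to that plane. It gives rise to \emph{eight-solutions}, whose horizontal part repeats after half a period while the height changes sign.

The aim of this paper is to decide where the branches of these solutions go. Garc\'{\i}a-Azpeitia and Ize \cite{GI} proved that an isolated equilibrium of nonzero index has a global branch of eight-solutions. Such a branch is unbounded in norm or in period, or ends in a collision, or returns to equilibria whose indices add up to zero. For a Morse potential they deduced that some branches are of one of the first two kinds. They showed that the solutions leave the plane near the equilibrium, under a non-resonance condition.

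We remove the alternative of ending in a collision, together with the Morse and non-resonance hypotheses. For $\alpha\geq2$, which includes Newton's law, we prove the following.
\begin{itemize}
\item Each branch is either compact with total index zero, or reaches every large period, with size of order $(\text{period})^{2/(\alpha+1)}$. At least one branch is of the second kind (Theorem \ref{main}).
\item Near an equilibrium, all non-constant solutions on the branch are spatial (Proposition \ref{local}).
\item If $n\geq3$ or $\alpha>2$, an unbounded branch contains a spatial solution in every interval of large periods of a certain fixed length (Theorem \ref{often}).
\end{itemize}
Our branches consist of equilibria, of collision-free eight-solutions which cross the plane exactly twice per period, and of planar orbits in the first zone of vertical instability or on its boundary. Only the planar orbits can have collisions, and only for $\alpha=2$; the branch then passes through them. One would like to have an unbounded branch whose non-constant solutions are all spatial. Theorem \ref{three} shows that this is false in general.

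Global bifurcation in the restricted three-body problem was studied in \cite{MR}. The work closest to ours, after \cite{GI}, is that of Go{\l}\c{e}biewska, P\'erez-Chavela, Rybicki and Ure\~na \cite{GPRU}. They treat general systems with Coriolis forces, allow degenerate equilibria of nonzero index, and obtain the same three alternatives. We know of no earlier result which decides among these alternatives for an arbitrary configuration. On the numerical side, vertical stability is studied in \cite{He}, connections between vertical and planar families in \cite{Do}, and continuation through collisions in \cite{AJ}.

As for the method, we use the Brouwer degree of a return map, with the height as parameter. A return map having the planar problem as its boundary was constructed by Moreno and van Koert \cite{MvK} for the three-body problem. Counting zeros along a branch is an idea of Rabinowitz \cite{Ra}, which has been used for satellites confined to the vertical axis \cite{LO,BG}. Removing periodic orbits by a small dissipation is also classical, see \cite{AY}. The main new point is that the count of vertical zeros controls the close encounters and the energy.

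\section{Setting the problem}

Let $a_1,\dots,a_n\in\mathbb{C}$ be the distinct positions of the primaries in the rotating frame, with masses $m_j>0$. Throughout, $n\geq2$ and $\alpha\geq2$. We shall not use the fact that the configuration is central. Write $x=(u,z)\in\mathbb{C}\times\mathbb{R}$ for the satellite, and put
\[
d_j=|x-(a_j,0)|,\qquad q=\sum_j\frac{m_j}{d_j^{\alpha+1}},\qquad
V=\frac{|u|^2}{2}+\sum_j\frac{m_j}{(\alpha-1)d_j^{\alpha-1}}.
\]
The equations of motion are
\begin{equation}\label{motion}
\ddot u+2i\dot u=u-\sum_j m_j\frac{u-a_j}{d_j^{\alpha+1}},\qquad \ddot z+qz=0,
\end{equation}
and they preserve $H=|\dot x|^2/2-V$. Let $R(u,z)=(u,-z)$, $M=\sum m_j$, and fix $\rho\geq\max|a_j|$. The inertial position $X=(w,z)$, $w=e^{it}u$, satisfies
\begin{equation}\label{inertial}
|\ddot w+qw|\leq\rho q,\qquad\text{and}\qquad|\ddot X|\leq M(|x|-\rho)^{-\alpha}\quad\text{if }|x|>\rho.
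\end{equation}

The equilibria lie in the plane and form a compact analytic set $E$. Hence $E$ has finitely many components \cite{BM}. For $\alpha=2$ it is in fact finite \cite{Zh}. If $E'$ is a union of components, its \emph{index} $\sigma(E')$ is the Brouwer degree of the planar gradient of $V$ on a small neighborhood of $E'$. This gradient has winding number one on a large circle and on a small circle around each primary. So, as in \cite{GI},
\begin{equation}\label{total}
\sigma(E)=1-n.
\end{equation}

Along a solution $x(t)$ we shall follow the \emph{vertical equation}
\begin{equation}\label{hill}
\ddot\zeta+q(x(t))\,\zeta=0.
\end{equation}
It is satisfied by $z$, and on a planar orbit it is the vertical variational equation.

Near $a_j$ put $y=(e^{it}(u-a_j),z)$, $r=|y|$ and $m=m_j$. Then
\begin{equation}\label{near}
\ddot y=-m\frac{y}{r^{\alpha+1}}+f(t,y),\qquad q=\frac{m}{r^{\alpha+1}}+Q(t,y),
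\end{equation}
where $f$ and $Q$ are smooth and bounded for small $r$. The two-body energy is
\begin{equation}\label{twobody}
h=\frac{|\dot y|^2}{2}-\frac{m}{(\alpha-1)r^{\alpha-1}}=H+O(1+r|\dot y|).
\end{equation}

For $\alpha>2$, a solution always means a solution without collisions. For $\alpha=2$ we continue solutions through collisions in the usual way, using the time $s$ given by $dt=r\,ds$. Multiplicities of zeros refer to $s$. The next lemma is proved in the Appendix.

\begin{lemma}\label{reg}
Let $\alpha=2$.
\begin{description}
\item[(a)] After the collision states are added to the phase space, (\ref{motion}) defines a complete continuous flow, and the sets $\{|x|\leq C,\ |H|\leq C\}$ are compact.
\item[(b)] The solutions of (\ref{hill}) extend smoothly in $s$, and form a plane which depends continuously on the state. A nontrivial solution has a simple or double zero at every collision, and its other zeros are simple. If $z\not\equiv0$, then $z$ has a double zero at every collision.
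\item[(c)] Consider a compact interval whose ends are not zeros of $\zeta$. The number of zeros in it, with multiplicity, does not change under small perturbations of the state, of $\zeta$, and of $m,f,Q$.
\end{description}
\end{lemma}

For $\alpha>2$ all zeros are simple and (c) is clear.

\section{Bifurcation theorem}

We first describe the solutions as zeros of a map from a half-space of dimension five to $\mathbb{R}^4$. We then show that the zeros with bounded period form a compact set, and finally compute a degree.

\subsection{The bifurcation map}

Let $\xi=(p,b)$, where $p=(u_0,v_0)\in\mathbb{C}^2$, $b\geq0$, and $(u_0,b)$ is not a primary. Let $x$ and $\zeta$ solve (\ref{motion}) and (\ref{hill}) with
\[
x(0)=(u_0,b),\qquad\dot x(0)=(v_0,0),\qquad\zeta(0)=1,\qquad\dot\zeta(0)=0,
\]
so that $z=b\zeta$. Let $\cU$ be the set of $\xi$ for which there is $\tau>0$ such that $\zeta$ has exactly one zero in $[0,\tau]$, this zero is simple and interior, and $\dot\zeta(\tau)=0$.

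Between its first and second zeros, $\zeta$ is negative and strictly convex. Thus $\tau$ is unique and $\ddot\zeta(\tau)>0$. By Lemma \ref{reg}, $\cU$ is open in the half-space $b\geq0$, and $\tau$ is continuous on $\cU$. So is the map
\[
G(\xi)=p-(u(\tau),\dot u(\tau)).
\]
Put $\cS=G^{-1}(0)$. An equilibrium $u_0$ gives the point $(u_0,0,0)\in\cS$, with $\tau=\pi/\sqrt{q(u_0,0)}$. We regard $E$ as a subset of $\cS$. A \emph{branch} is a connected component of $\cS$ which meets $E$.

\begin{lemma}\label{shape}
If $\xi\in\cS$, then for some $\lambda>0$,
\[
x(t+\tau)=Rx(t),\qquad\zeta(t+\tau)=-\lambda\zeta(t).
\]
The zeros of $\zeta$ are simple and form a progression of step $\tau$. The satellite is at the same point at all of them; we call this point the \emph{node}. Moreover:
\begin{description}
\item[(a)] If $b>0$, then $\lambda=1$, there is no collision, and $x$ is a spatial eight-solution of minimal period $2\tau$.
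\item[(b)] If $b=0$, then $x$ is planar and $\tau$-periodic, with vertical multiplier $-\lambda$. It has at most one collision per period, and none if $\alpha>2$.
\end{description}
\end{lemma}

\begin{proof}
Put $\lambda=-\zeta(\tau)$. Conservation of $H$ gives $V(u_0,b)=V(u_0,\lambda b)$. Since $V$ is strictly decreasing in $|z|$, either $b=0$ or $\lambda=1$. In both cases the state at time $\tau$ is the reflection of the initial state, and the two identities follow. Since $z=0$ at the zeros of $\zeta$, the position there is fixed by $R$. The statements about collisions follow from Lemma \ref{reg}(b).
\end{proof}

We record two consequences. First, shift time so that $\zeta>0$ on $(0,\tau)$. By concavity, $-1/(\tau-t)\leq\dot\zeta/\zeta\leq1/t$. The derivative of $\dot\zeta/\zeta$ is at most $-q$, so
\begin{equation}\label{riccati}
\int_{t_1}^{t_2}q\,dt\leq\frac1{t_1}+\frac1{\tau-t_2}\qquad(0<t_1<t_2<\tau).
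\end{equation}
Second, Lemma \ref{reg}(c) gives the following rule for limits.
\begin{description}
\item[(L)] Suppose that a sequence of solutions of vertical equations converges to a nontrivial one, and that their zeros are simple and form progressions whose steps tend to $\tau_*\in[0,\infty]$. Then $\tau_*>0$. The zeros of the limit are simple and are limits of zeros. They form a progression of step $\tau_*$ if $\tau_*<\infty$, and there is at most one if $\tau_*=\infty$.
\end{description}

\subsection{A priori bounds}

\begin{proposition}\label{size}
Let $\xi\in\cS$ and $D=\max|x|$. There are $c,C>0$, depending only on $\alpha$ and $M$, such that
\[
\tau\leq C(D+\rho)^{(\alpha+1)/2},\qquad\text{and}\qquad\tau\geq cD^{(\alpha+1)/2}\quad\text{if }D\geq4\rho.
\]
\end{proposition}

\begin{proof}
The first bound follows from $q\geq M(D+\rho)^{-\alpha-1}$ and Sturm's comparison theorem.

Let $D\geq4\rho$. At a time $t_1$ where $|X|=D$, we have $|\dot X|^2\leq|X||\ddot X|\leq CD^{1-\alpha}$. By (\ref{inertial}), $|x|\geq D/2$ for $|t-t_1|\leq cD^{(\alpha+1)/2}$, if $c$ is small. If $\tau$ is less than this length of time, then $|x|\geq D/2$ always, by periodicity. In that case $q\leq M(D/4)^{-\alpha-1}$, and Sturm's theorem gives the second bound.
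\end{proof}

The next lemma says that a close encounter must take place at the node. We omit the index of sequences.

\begin{lemma}\label{close}
Consider a sequence in $\cS$ and a primary $a_j$, and put $\delta=\min_td_j$. Let $\ell\to0$ be positive numbers with $H\ell^{\alpha-1}\to h_*\in\mathbb{R}$. Assume one of the following:
\[
\alpha>2\text{ and }\ell=\delta;\qquad\quad\alpha=2,\ \delta=O(\ell)\text{ and }h_*=\pm1.
\]
Then $h_*>0$, $\max_td_j/\ell\to\infty$, and the nodes tend to $a_j$.
\end{lemma}

\begin{proof}
We may pass to subsequences. Shift time so that $d_j(0)=\delta$, and rescale length by $\ell$ and time by $\ell^{(\alpha+1)/2}$. In (\ref{near}), $f$ and $Q$ are multiplied by $\ell^\alpha$ and $\ell^{\alpha+1}$. By (\ref{twobody}), the rescaled $h$ tends to $h_*$.

Hence the rescaled orbits converge on compact time intervals, in the regularized sense if $\alpha=2$, to a solution of $\ddot Y=-mY/|Y|^{\alpha+1}$. It has energy $h_*$, and $|Y|$ is least at time $0$. If $\alpha>2$ then $|Y|\geq1$, so $Y$ is not rectilinear. After normalization, the functions $\zeta$ converge to a nontrivial solution $Z$ of $\ddot Z+mZ/|Y|^{\alpha+1}=0$.

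\emph{Step 1: $Z$ has a zero, and it has at least two distinct zeros unless $Y$ is unbounded and $h_*>0$.}

Suppose that $Y$ is not rectilinear, and let $\theta$ be the polar angle in its plane. The coordinates of $Y$ solve the equation of $Z$, so $Z$ is a multiple of $|Y|\sin(\theta-\theta_0)$. Let $\Theta$ be the total angle swept. If $Y$ is bounded, then $\Theta=\infty$. Otherwise $h_*\geq0$, and the energy and angular momentum integrals, in the variable $\eta=|Y(0)|/|Y|$, give
\[
\Theta=2\int_0^1\frac{d\eta}{\sqrt{1-\kappa+\kappa\eta^{\alpha-1}-\eta^2}}.
\]
Here $0<\kappa\leq1$, with $\kappa=1$ exactly when $h_*=0$. The radicand is less than $1-\eta^2$, so $\Theta>\pi$. If $h_*=0$, then $\alpha>2$ and the radicand is less than $\eta-\eta^2$, so $\Theta>2\pi$. This proves the claim in this case.

If $Y$ is rectilinear, then $\alpha=2$ and $Z$ vanishes at every collision. If $h_*=-1$ there are infinitely many collisions. In that case $Z''=-2Z-B$ with $B$ constant, by (\ref{linear}) below, so $Z$ also has the period of $Y$.

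\emph{Step 2: the rescaled $\tau$ tends to infinity.}

Otherwise, by (L), it has a limit $\tau_*\in(0,\infty)$, and the zeros of $Z$ are simple with step $\tau_*$. The unscaled $\tau$ tends to $0$, so $Y(t+\tau_*)=RY(t)$. The vertical component of $Y$ vanishes at the zeros of $Z$. Hence $Y$ takes the same value at consecutive zeros. If $Y$ is not rectilinear this is impossible, because $\theta$ advances by $\pi$ between them.

If $Y$ is rectilinear, then $|Y|$ is $\tau_*$-periodic, so $h_*=-1$ and $\tau_*$ is a multiple of the period of $Y$. Then $Z$ is $\tau_*$-periodic and changes sign exactly once per period, which is also impossible.

By (L) and Step 2, $Z$ has at most one zero. By Step 1, $Y$ is unbounded and $h_*>0$. Finally, the zero of $Z$ is a limit of zeros of $\zeta$, so the node is within $O(\ell)$ of $a_j$.
\end{proof}

\begin{proposition}\label{energy}
For every $D_0$, the energy $H$ is bounded on the set of elements of $\cS$ whose orbit meets the ball $|x|\leq D_0$. If $\alpha>2$, these orbits also stay a fixed distance away from the primaries.
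\end{proposition}

\begin{proof}
Suppose that $H\to-\infty$ along a sequence. Since $V\geq-H$, the orbits come within $O(|H|^{-1/(\alpha-1)})$ of a primary. Lemma \ref{close} applies with $h_*\leq0$, a contradiction. If $\alpha>2$, $H$ is bounded and $\min d_j\to0$, the lemma applies with $h_*=0$, again a contradiction.

It remains to exclude $H\to+\infty$. Put $\ell=H^{-1/(\alpha-1)}$. We may assume that each ratio $\min_td_j/\ell$ has a limit in $[0,\infty]$. Call $a_j$ \emph{close} if this limit is finite.

Lemma \ref{close} applies to any close primary. If $\alpha>2$ it is used with the scale $\delta$, and $h_*>0$ then shows that $\delta$ and $\ell$ are comparable. The nodes tend to every close primary, so there is at most one, and it satisfies $\max_t d_j/\ell\to\infty$. We can therefore choose the origin of time so that $x(0)$ is bounded and $d_j(0)/\ell\to\infty$ for all $j$.

Write $\dot x(0)=ve$ with $|e|=1$, so that $v^2\geq2\ell^{1-\alpha}\to\infty$. Fix large constants $K$ and $\Lambda$. Follow the orbit for $0\leq t\leq\Lambda/v$, as long as
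\[
d_j\geq K\ell\quad\text{for all }j,\qquad|\dot x-ve|\leq v/4.
\]
The coordinate along $e$ grows at a rate of at least $3v/4$. Hence
\[
\int d_j^{-\alpha}dt\leq\frac4{3v}\int_{\mathbb{R}}\max(K\ell,|\eta|)^{-\alpha}d\eta\leq CK^{1-\alpha}v.
\]
The Coriolis and centrifugal forces change the velocity by $O(1)$. For $K$ large, and far enough along the sequence, we get $|\dot x-ve|\leq v/8$. So the condition on the velocity is never the first to fail.

Suppose that the time $\Lambda/v$ is reached. At that time
\[
\bigl||x|-\Lambda\bigr|\leq\frac\Lambda4+|x(0)|,\qquad x\cdot\dot x\geq v\Bigl(\frac{7\Lambda}{16}-\frac54|x(0)|\Bigr).
\]
For $\Lambda$ large, $|x|\geq\rho+1$ and $d|x|/dt\to\infty$. By (\ref{inertial}), $d^2|x|/dt^2\geq-M(|x|-\rho)^{-\alpha}$, and the right side is integrable in $|x|$. So the satellite escapes, contrary to periodicity.

Thus the orbit reaches a ball $d_j\leq K\ell$ at a time $t_+>0$. By the same argument it reaches one at a time $t_-<0$. Both primaries are close, so they coincide, and $|x(t_+)-x(t_-)|\leq2K\ell$. On the other hand, the bound on the velocity gives
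\[
(x(t_+)-x(t_-))\cdot e\geq\tfrac35|x(t_+)-x(0)|\geq\tfrac35(d_j(0)-K\ell).
\]
This contradicts $d_j(0)/\ell\to\infty$.
\end{proof}

\begin{proposition}\label{proper}
For every $T$, the set $\{\xi\in\cS:\tau\leq T\}$ is compact.
\end{proposition}

\begin{proof}
Take a sequence in this set. By Propositions \ref{size} and \ref{energy}, a subsequence of the initial states converges, possibly to a collision state if $\alpha=2$. After multiplication by positive constants, the functions $\zeta$ converge to a nontrivial solution $\zeta_*$. By (L), $\tau\to\tau_*>0$, and the zeros of $\zeta_*$ are simple with step $\tau_*$.

Between the two zeros which surround $t=0$, each $\zeta$ is positive and has its maximum at $0$. Hence $\zeta_*(0)>0$. So neither $0$ nor $\tau_*$ is a zero of $\zeta_*$, and neither is a collision time. The conditions which define $\cU$ and $\cS$ now pass to the limit.
\end{proof}

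\subsection{The degree}

\begin{proposition}\label{sum}
If $\cK$ is compact and open in $\cS$, then $\sigma(E\cap\cK)=0$.
\end{proposition}

\begin{proof}
Choose a relatively open set $O\supset\cK$ of the half-space, with compact closure in $\cU$, such that $\cS\cap\bar O=\cK$. Let $O_b$ be its slice at height $b$. By homotopy invariance, $\deg(G(\cdot,b),O_b,0)$ does not depend on $b$. The slice is empty for large $b$, so this degree is zero. We now compute it at $b=0$.

Let $\varphi_t$ be the planar flow and $P(p)=\varphi_{\tau(p)}(p)$, so that $G(p,0)=p-P(p)$. Regard $H$ as a function of $p$. Its gradient $(-\nabla V,v_0)$ vanishes exactly at the equilibria. Put $\Psi(p)=p-\varepsilon\nabla H(p)$. On a given compact set without collisions, and for small $\varepsilon>0$, we have $H(\Psi(p))<H(p)$ except at equilibria.

The set $P(\bar O_0)$ is such a compact set. For small $\varepsilon$, the map $I-\Psi\circ P$ has the same degree on $O_0$ as $I-P$. Since $P$ preserves $H$, the equation $p=\Psi(P(p))$ forces $P(p)$ to be an equilibrium, and then $p=P(p)$.

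By excision we may replace $O_0$ by a small neighborhood $N$ of $E\cap\cK$. Choose $N$ so that the arcs $\varphi_t(p)$, with $p\in\bar N$ and $0\leq t\leq\tau(p)$, stay in a compact set without collisions, and take $\varepsilon$ small for this set too. For the same reason as before, the homotopy
\[
p-\Psi(\varphi_{\vartheta\tau(p)}(p)),\qquad0\leq\vartheta\leq1,
\]
vanishes only at equilibria. At $\vartheta=0$ it equals $\varepsilon(-\nabla V,v_0)$, whose degree on $N$ is $\sigma(E\cap\cK)$.
\end{proof}

The index of a branch $\cC$ is $\sigma(\cC)=\sigma(E\cap\cC)$.

\begin{theorem}\label{main}
Let $n\geq2$ and $\alpha\geq2$. Every branch $\cC$ satisfies exactly one of the following:
\begin{description}
\item[(a)] $\cC$ is compact and $\sigma(\cC)=0$.
\item[(b)] $\tau$ takes all sufficiently large values on $\cC$, and for large $\tau$,
\[
c\,\tau^{2/(\alpha+1)}\leq\max|x|\leq C\,\tau^{2/(\alpha+1)}.
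\]
\end{description}
The indices of the branches of type (b) add up to $1-n$. In particular, there is at least one such branch.
\end{theorem}

\begin{proof}
If $\tau$ is unbounded on $\cC$, then (b) follows from connectedness and Proposition \ref{size}.

Otherwise, take $T$ greater than the supremum of $\tau$ on $\cC\cup E$. Then $\cC$ is a component of the compact metric space $\cS\cap\{\tau\leq T\}$. It is disjoint from the closed set $\{\tau=T\}\cup(E\setminus\cC)$. In a compact metric space, a component and a closed set disjoint from it are separated by an open and closed set \cite{Wh}. This gives a compact set $\cK\supset\cC$, open in $\cS$, with $E\cap\cK=E\cap\cC$. By Proposition \ref{sum}, $\sigma(\cC)=0$.

There are finitely many branches, so the last statement follows from (\ref{total}).
\end{proof}

We call a branch of type (b) \emph{unbounded}.

\section{Analysis of the branches}

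We now ask which parts of a branch lie outside the plane.

\subsection{Spatial solutions}

The non-resonance condition of \cite{GI} turns out to hold at every equilibrium. It was verified there for the Lagrange points, and the collinear case is the extremal one in the estimate below.

\begin{proposition}\label{local}
In some neighborhood of $E$, every element of $\cS\setminus E$ is spatial.
\end{proposition}

\begin{proof}
Suppose that non-constant planar elements converge to an equilibrium $u_0$, and put $q_0=q(u_0,0)$. The functions $\dot u/\|\dot u\|_{C^1}$ solve the planar variational equation and have mean zero. A subsequence converges to a nonzero solution of the equation linearized at $u_0$, with period $\pi/\sqrt{q_0}$ and mean zero. So this equation has a frequency $\omega$ with $\omega^2=Nq_0$, where $N=4l^2$ and $l\geq1$ is an integer. If $\beta_1,\beta_2$ are the eigenvalues of the planar Hessian of $V$, this means that
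\[
(\omega^2+\beta_1)(\omega^2+\beta_2)=4\omega^2.
\]

The Hessian is $(1-q_0)I$ plus a positive semidefinite matrix of trace $(\alpha+1)q_0$. For a given trace, the product on the left is least when that matrix has rank one. So the product is at least
\[
(1+(N-1)q_0)(1+(N+\alpha)q_0)\geq q_0\bigl(\sqrt{N-1}+\sqrt{N+2}\bigr)^2>4Nq_0,
\]
where we used the Cauchy--Schwarz inequality and $(N-1)(N+2)\geq N^2$. This is a contradiction.
\end{proof}

\begin{corollary}\label{emit}
Every isolated equilibrium of nonzero index, degenerate or not, lies in a nontrivial continuum whose other elements are spatial eight-solutions.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, its branch is not a point. Being connected and locally compact, the branch contains arbitrarily small nontrivial continua through the equilibrium. Apply Proposition \ref{local}.
\end{proof}

\begin{remark}
In \cite[Section 3]{GPRU} it is asked whether the condition on the index can be dropped for general potentials. It cannot. Replace $V$ by $x_1^3/3+x_1(x_2^2+z^2)-z^2/2$, where $u=x_1+ix_2$. The origin is the only equilibrium and has vertical frequency one. The first equation is $\ddot x_1-2\dot x_2=|x|^2$, and integration over a period shows that there is no other periodic solution.
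\end{remark}

\subsection{Planar solutions}

A planar orbit in $\cS$ makes a bounded number of turns in the inertial frame, hence about $-\tau/2\pi$ turns in the rotating frame. This limits the length of the planar parts of a branch.

\begin{proposition}\label{planar}
There is a constant $L$ with the following property. Let $\mathcal{P}$ be a connected set of planar elements of $\cS$. Assume that $n\geq3$, or that there is a primary with which no orbit of $\mathcal{P}$ collides. Then $\tau$ varies by at most $L$ on $\mathcal{P}$.
\end{proposition}

\begin{proof}
It suffices to consider large $\tau$. Shift time so that $\zeta>0$ on $(0,\tau)$, and let $\Delta$ be the disc $|u|\leq\rho+1$.

\emph{Step 1: there is $T_0$ such that $u(t)\in\Delta$ implies $\mathrm{dist}(t,\tau\mathbb{Z})\leq T_0$.}

If $u(t)\in\Delta$, then $H$ is bounded by Proposition \ref{energy}. So the orbit stays in a fixed ball during $[t-1,t+1]$, and there $q\geq c>0$. For $2\leq t\leq\tau-2$, (\ref{riccati}) gives $2c\leq1/(t-1)+1/(\tau-t-1)$, which proves the claim.

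\emph{Step 2: on a subinterval of $(0,\tau)$ where $u\notin\Delta$, the argument of $w$ changes by less than $2\pi$.}

Otherwise there are a unit number $e$ and three successive times at which $w$ points along $e$, $-e$ and $e$. The function $\eta=\rho-\mathrm{Re}(w\bar e)$ is negative, positive and negative at these times. By (\ref{inertial}), $\ddot\eta+q\eta\geq0$. Hence $\eta/\zeta$ is a convex function of $\int dt/\zeta^2$, which excludes this pattern of signs.

\emph{Step 3: the homotopy class.}

Let $\Gamma=\langle s_1,\dots,s_n\mid s_j^2=1\rangle$ be the fundamental group of the plane without the primaries, modulo the squares of the standard generators. The circle $\partial\Delta$ represents $\gamma=s_1\cdots s_n$.

In Levi-Civita's variable $\chi=\sqrt{u-a_j}$, a planar collision orbit crosses $\chi=0$ with nonzero velocity. Nearby orbits pass on one side or the other, and these two ways differ by two turns around $a_j$. So arcs with collisions also have a class in $\Gamma$, and this class is locally constant. In particular, the conjugacy class of the loop $u$ is constant on $\mathcal{P}$.

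Suppose that the orbit meets $\Delta$. By Step 1 and Proposition \ref{energy}, its restriction to $[-T_0-1,T_0+1]$ belongs to a fixed compact family of arcs, whose ends satisfy $|u|\geq\rho+1$. Join the ends to a base point by paths in that region which turn by at most $2\pi$. By compactness, the loops so obtained represent finitely many elements $g\in\Gamma$. By the local picture above, their winding numbers about any primary which they avoid are bounded.

On the rest of the period $u\notin\Delta$, and by Step 2, $\arg u=\arg w-t$ changes by $-\tau+O(1)$. Therefore the loop $u$ is conjugate in $\Gamma$ to
\begin{equation}\label{class}
g\gamma^k,\qquad k=-\tau/2\pi+O(1),
\end{equation}
with $g$ in a fixed finite set. If the orbit misses $\Delta$, this holds with $g=1$. In the same way, the winding number of $u$ about any primary which it avoids is $-\tau/2\pi+O(1)$.

\emph{Step 4: conclusion.}

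If no orbit of $\mathcal{P}$ collides with $a_j$, the winding number about $a_j$ is constant on $\mathcal{P}$, and we are done.

Let $n\geq3$. We use a counting function of the type introduced by Brooks \cite{Br}. For a reduced word in $\Gamma$, let $F$ be the number of adjacent pairs $s_js_{j+1}$ minus the number of adjacent pairs $s_{j+1}s_j$, with indices modulo $n$. Then $F(g^{-1})=-F(g)$. When two words are multiplied, the contributions of the cancelled parts are opposite, so
\[
|F(g_1g_2)-F(g_1)-F(g_2)|\leq3.
\]
Hence $F$ varies by at most $12$ on a conjugacy class. Since $n\geq3$, we have $F(\gamma^k)=nk+O(1)$. By (\ref{class}), $\tau$ varies on $\mathcal{P}$ by a bounded amount.
\end{proof}

\begin{theorem}\label{often}
Let $n\geq3$ or $\alpha>2$, and let $\cC$ be an unbounded branch. For every $T\geq\min_{\cC}\tau$, the branch contains a collision-free spatial eight-solution with $T\leq\tau\leq T+L+1$.

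For $n=\alpha=2$ the same holds, unless the part of $\cC$ with $\tau$ in this interval contains collision orbits with each of the two primaries.
\end{theorem}

\begin{proof}
The set $\cC\cap\{T\leq\tau\leq T+L+1\}$ is compact. It has a component which meets both ends of the interval, since otherwise the separation result of \cite{Wh} would disconnect $\cC$. By Proposition \ref{planar}, this component is not entirely planar.
\end{proof}

\section{Applications}

\subsection{Morse potentials}

If the planar potential is a Morse function, its critical points are minima and saddles \cite{GI}, with indices $1$ and $-1$. By Corollary \ref{emit}, spatial solutions bifurcate from all of them. By Theorem \ref{main}, a compact branch contains as many saddles as minima. The unbounded branches together contain exactly $n-1$ more saddles than minima.

\subsection{The restricted three-body problem}

Let $\alpha=2$, $a_1=1-\mu$, $a_2=-\mu$, $m_1=\mu$ and $m_2=1-\mu$. For every $\mu\in(0,1)$, Theorem \ref{main} gives an unbounded branch through a collinear Lagrange point. At the five Lagrange points $q\geq1$, see \cite[Section 5.2]{GI}, so $\tau\leq\pi$ there. Thus every unbounded branch passes through $\tau=2\pi$.

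\begin{theorem}\label{three}
For all sufficiently small $\mu>0$, the set $\cS$ has no spatial element with $\tau=2\pi$. Hence every unbounded branch contains a non-constant planar orbit, and no Lagrange point is joined to arbitrarily large periods through spatial elements of $\cS$ and equilibria alone.
\end{theorem}

\begin{proof}
Suppose that such elements exist for a sequence $\mu\to0$. Shift time so that $z>0$ on $(0,2\pi)$, and normalize $\zeta=z/\max z$. Put $y=(e^{it}(u-a_2),z)$, $e(t)=(e^{it},0)$, $r=|y|$, $d=|y-e|$ and $m=1-\mu$. Then
\[
\ddot y=-m\frac y{r^3}-\mu\frac{y-e}{d^3}-\mu e,\qquad y(t+2\pi)=Ry(t).
\]

\emph{Step 1: the limit is a rectilinear Kepler arc.}

The orbits are uniformly bounded by Proposition \ref{size}, with $\rho=1$. By (\ref{riccati}), $q$ is bounded in $L^1_{\rm loc}(0,2\pi)$. Moreover, $m/r^2\leq q^{2/3}$ and $\mu/d^2\leq\mu^{1/3}q^{2/3}$. Hence $\ddot y$ is bounded in $L^{3/2}_{\rm loc}$, and the attraction of the small body tends to zero in that space.

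A subsequence therefore converges in $C^1_{\rm loc}(0,2\pi)$ to a function $Y$. By Fatou's lemma $|Y|^{-3}$ is locally integrable, so $Y\neq0$ on $(0,2\pi)$. There it solves $\ddot Y=-Y/|Y|^3$.

Evaluating $H$ at a time in $[\pi-1,\pi+1]$ where $q$ is bounded, we see that $H$ is bounded. So the speed is uniformly bounded outside any fixed neighborhood of the primaries, and the orbits are equicontinuous. Thus $y\to Y$ uniformly. Since $z(0)=0$, we have $Y(2\pi)=Y(0)$.

On $(0,2\pi)$ the concave functions $\zeta$ converge, along a subsequence, to a positive concave function $Z$ with
\begin{equation}\label{super}
\ddot Z+Z/|Y|^3\leq0
\end{equation}
in the sense of distributions. If $Y$ had nonzero angular momentum, it would sweep an angle of at least $2\pi$. Some coordinate of $Y$ would then have two zeros in $(0,2\pi)$, contrary to (\ref{super}) and Sturm's theorem. So $Y$ moves on a ray, and $\varrho=|Y|$ satisfies $\ddot\varrho=-\varrho^{-2}$ on $(0,2\pi)$.

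\emph{Step 2: the case $Y(0)\neq e(0)$.}

Near $t=0$ the small body is a regular perturbation, so $Y$ is a regularized Kepler solution there too. A periodic function cannot be strictly concave everywhere, so $\varrho(0)=0$. Near $t=0$, the functions $\zeta$ converge to a solution of the regularized vertical equation. Its zero is simple by (L).

In the time $s$ we thus have $Z\sim\beta s$ with $\beta>0$, and $\varrho\sim s^2/2$. The Wronskian
\[
Z\dot\varrho-\dot Z\varrho=Z\varrho'/\varrho-Z'
\]
tends to $\beta$ as $t\to0^+$. By antiperiodicity of $\zeta$, it tends to $-\beta$ as $t\to2\pi^-$. But (\ref{super}) says that it is nondecreasing, a contradiction.

\emph{Step 3: the case $Y(0)=e(0)$.}

Now $\varrho>1$ on $(0,2\pi)$, so the limit stays away from the small body there. Hence $\zeta\to Z$ in $C^1_{\rm loc}$, and $\ddot Z+Z/\varrho^3=0$. In particular, $Z$ extends to a $C^1$ function on $[0,2\pi]$.

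The $2\pi$-periodic function $g=e^{it}(u-a_1)$ satisfies
\[
\ddot g+qg=m(1-r^{-3})e^{it}.
\]
The right side is uniformly bounded. So the functions $W=\zeta\dot g-\dot\zeta g$ are uniformly Lipschitz, and $W(0)+W(2\pi)=0$. The limit of $g$ is $\varrho-e^{it}$. At both ends it vanishes, and its derivative has imaginary part $-1$. Passing to the limit in $\mathrm{Im}\,W$, we obtain $Z(0^+)+Z(2\pi^-)=0$.

Hence $Z$ vanishes at both ends. But $\varrho$ solves the same linear equation and is positive on $[0,2\pi]$. This contradicts Sturm's separation theorem.
\end{proof}

\subsection{Maxwell's ring and the triangular problem}

Theorem \ref{often} applies, with Newton's law, to every Maxwell ring with at least three bodies in all, whatever the central mass. It also applies to three primaries of arbitrary masses at the vertices of an equilateral triangle. In each case, some equilibrium is joined in $\cS$ to spatial periodic solutions of arbitrarily large period and size.

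For the triangle, \cite{GPRU} gives branches from seven equilibria without deciding whether they are planar or spatial. By Corollary \ref{emit}, spatial solutions bifurcate from every equilibrium of nonzero index.

\section{Appendix: Regularization}

We prove Lemma \ref{reg} with the variables of Burdet and Sperling \cite{Bu,Sp}. Let $\alpha=2$, write $'=d/ds=r\,d/dt$, and put
\[
A=|\dot y|^2y-(y\cdot\dot y)\dot y-my/r,\qquad B=|\dot y|^2\zeta-(y\cdot\dot y)\dot\zeta-m\zeta/r.
\]
Differentiation of these expressions, using (\ref{near}), gives the regular system
\begin{gather*}
y''=2hy-A+r^2f,\qquad r''=2hr+m+r\,y\cdot f,\qquad t'=r,\\
h'=y'\cdot f,\qquad A'=2(y'\cdot f)y-(y\cdot f)y'-(y\cdot y')f,
\end{gather*}
together with the linear system
\begin{equation}\label{linear}
\zeta''=(2h-r^2Q)\zeta-B,\qquad B'=2(y'\cdot f)\zeta-(y\cdot f)\zeta'+(y\cdot y')Q\zeta.
\end{equation}
The variables satisfy $r=|y|$, $|r'|\leq|y'|$, $|y'|^2=2hr^2+2mr$ and $|A|^2=m^2+2h|y\times\dot y|^2$, as well as
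\begin{equation}\label{constraint}
rB=(2hr+m)\zeta-r'\zeta'.
\end{equation}

\begin{proof}[Proof of Lemma \ref{reg}]
(a) Take the closure of the set of ordinary states in these variables. This adds the collision states, where $y=y'=0$, $r=r'=0$ and $|A|=m$. At such a state $r''=m$, so collisions are isolated and $t$ is strictly increasing in $s$. The flow is therefore continuous in the time $t$.

Since $|y\times\dot y|\leq|y'|$, the relations above and (\ref{twobody}) bound all the variables when $H$ is bounded. This gives the compactness. Away from the primaries $|\dot x|\leq|u|+C$, so the flow is complete.

(b) The relation (\ref{constraint}) defines a plane in the space of $(\zeta,\zeta',B)$. It depends continuously on the state, and it is preserved by (\ref{linear}). At a collision it reduces to $\zeta=0$. There $\zeta''=-B$, so a nontrivial solution has $(\zeta',\zeta'')\neq0$. Finally, $z'=0$ at a collision, because $y'=0$.

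(c) Solutions of the regular system depend continuously on the data, in the $C^2$ topology in $s$. So simple zeros persist and no others appear, except possibly near a double zero.

Consider a double zero at $s=0$. We may assume that $B<0$. For a small $\varepsilon$, any nearby solution has $\zeta''>0$ and $B<0$ on $[-\varepsilon,\varepsilon]$, and $\zeta(\pm\varepsilon)>0$. Along the nearby orbit, $r$ has a minimum in this interval. At that point (\ref{constraint}) gives $(2hr+m)\zeta=rB\leq0$, with $2hr+m>0$. So the strictly convex function $\zeta$ has exactly two zeros in the interval, counted with multiplicity.
\end{proof}

\section{Conclusion}

For any $n\geq2$ primaries and any $\alpha\geq2$, a vertical branch of nonzero index continues to infinite period and size, and such a branch always exists. Its spatial solutions have no collisions. It may have to run inside the plane, but for $n\geq3$ or $\alpha>2$ it does so only over intervals of periods of bounded length.

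For the Newtonian three-body problem we have proved that an unbounded branch exists, but not that it leaves the plane infinitely often. By Theorem \ref{often}, this could fail only if the branch met planar collisions with both primaries infinitely often. We have not treated $\alpha<2$, where a close encounter sweeps too small an angle for Lemma \ref{close}, nor the planar Lyapunov branches of \cite{GI}.

\end{document}
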